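\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\mst}{\mathsf{mst}}
\newcommand{\tree}{\mathsf{tree}}
\newcommand{\E}{\mathbb{E}}

\title{Online Vehicle Routing with Non-Uniform Speeds and Capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{Heterogeneous CVRP}, vehicles of different speeds deliver goods from a depot to clients in a metric space, and the makespan is to be minimized. G{\o}rtz, Molinaro, Nagarajan and Ravi gave a constant-factor approximation when all capacities are equal, and asked about unequal capacities. We study both problems online. Each client must be assigned on arrival, irrevocably, to a vehicle and to one trip of that vehicle. Only the visiting order within a trip may be chosen later.

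For equal capacities we give a deterministic $O(1)$-competitive algorithm in every metric. For unequal capacities and $n$ unit demands, we show that the best randomized competitive ratio is $\sqrt{\log n}$, up to a factor of $O(\log\log n)$. Both ratios are below the $\Theta(\log n)$ of online Steiner tree. The algorithms split an order of the clients that is maintained by insertions. With unequal capacities, they also use prices and biased coins to decide which clients deserve a large vehicle.
\end{abstract}

\section{Introduction}

In the capacitated vehicle routing problem (CVRP), goods stored at a depot must be delivered to clients in a metric space. A vehicle makes a sequence of trips from the depot and carries a bounded load on each. G{\o}rtz, Molinaro, Nagarajan and Ravi~\cite{GMNR} considered a fleet with arbitrary speeds and one common capacity, and minimized the time at which the last vehicle finishes. They obtained constant-factor approximations for this problem (HetCVRP) and for its uncapacitated case (HetTSP). They left non-uniform capacities as an open direction.

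Their algorithm needs all the clients before it assigns any. A dispatcher often has to commit earlier: a parcel is loaded when its order arrives, while the driver's route is computed only at departure. This suggests an online model in which \emph{assignments} are irrevocable and \emph{visiting orders} are not. We determine the price of early commitment in this model. It is a constant when only the speeds differ, and about $\sqrt{\log n}$ when the capacities differ too.

\subsection{Previous Techniques}

\textbf{Tour splitting.} The classical algorithms~\cite{FHK,HR} cut a short tour into consecutive pieces and join each piece to the depot. They work because the lengths of the pieces add up to at most the length of the tour, wherever the cuts fall. For non-uniform speeds, \cite{GMNR} groups the clients by distance from the depot, cuts a tree that respects the groups, and schedules the pieces as jobs. Online, a recomputed tour may reorder clients that are already assigned, and their old pieces are then no longer consecutive.

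\smallskip\noindent
\textbf{Greedy trees and tours.} One could instead split a structure that only grows. Joining each client to its nearest predecessor gives a tree within a factor $O(\log n)$ of optimal, and no algorithm that buys edges irrevocably does better~\cite{IW}. Inserting each client at the cheapest position of a tour also loses more than a constant~\cite{Azar,BKP}. So an analysis that charges the trips to either of these structures cannot give a constant ratio.

\subsection{Results, Techniques and Outline}

\begin{theorem}\label{thm:speeds}
Online HetTSP and online HetCVRP have deterministic $O(1)$-competitive algorithms.
\end{theorem}

\begin{theorem}\label{thm:caps}
With non-uniform speeds, non-uniform capacities and $n$ unit demands, there is a randomized $O(\sqrt{\log n}\,\log\log n)$-competitive algorithm. Every randomized algorithm has ratio $\Omega(\sqrt{\log n})$, even with two vehicles.
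\end{theorem}

Both algorithms run in polynomial time, and need to know neither the metric nor $n$ in advance. Theorem~\ref{thm:speeds} covers the online versions of min-max multiple TSP (identical vehicles) and of the ordinary CVRP (one vehicle). Its constant is enormous, so it does not improve the known offline ratios.

As in \cite{GMNR}, we group the clients into levels by distance from the depot. Section~\ref{sec:assign} shows that it suffices to pack each level into few short trips, which can then be handed to an online scheduler.

To form the trips we keep each level in a linear order, called \textsf{Net-Order} (Section~\ref{sec:order}). We do not need this order to be a short tour. We need only that, however it is cut into intervals, the spanning trees of the intervals have small total cost. The reason is that cells of a net hierarchy have thin boundaries. Near most net points there is a ball that meets only one cell, and the other net points lie in crowded regions that can be paid for separately. Section~\ref{sec:decomp} splits an interval whenever it becomes too long or too heavy.

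With unequal capacities (Section~\ref{sec:caps}) there is a further decision: which clients should go to the large vehicles? We decide by a coin whose bias has a parameter $\theta$. Giving a large vehicle a client that the optimum gives to a small one loses a factor $1/\theta$. The opposite mistake loses a factor $\theta\log n$. Correct decisions lose only a constant, since routes can be reordered. The two losses balance at $\sqrt{\log n}$.

\subsection{Related Work}

Li~\cite{Li} recently gave offline ratios of $6$ for HetTSP and less than $10$ for HetCVRP. In online routing with release times~\cite{AFLST}, a vehicle may wait and replan, so that model has no irrevocable assignments. Gu, Gupta and Kumar~\cite{GGK} maintain a constant-competitive Steiner tree with one edge swap per arrival. A swap can move an entire subtree, so their result does not directly give a fixed partition.

\textsf{Net-Order} is the depth-first order of a net tree (compare~\cite{KL}). It plays the role that a space-filling curve plays in the plane~\cite{PB}. Its analysis borrows from geometric measure theory. Thin boundaries are a feature of Christ's cubes~\cite{Christ}, which are built offline. That a short curve is nearly straight at most scales is the theme of the analyst's traveling salesman theorem~\cite{Jones,DS}, and Lemma~\ref{lem:crowded} is a simple form of Schul's charging argument~\cite{Schul}. We prove everything we need from this area.

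In Section~\ref{sec:caps}, the exponential prices follow Aspnes et al.~\cite{AAFPW}, the coins follow Meyerson's facility location algorithm~\cite{Mey}, and the lower bound uses the diamond graphs of~\cite{IW}.

\section{Model and Preliminaries}

There is a depot $r$ and a known fleet of $k$ vehicles. Vehicle $a$ has speed $\lambda_a$ and capacity $Q_a$. Clients arrive one at a time. Client $v$ reveals its demand $q_v$ and its distances $d(v,\cdot)$ to the depot and to earlier clients. Several clients may share a location, and we ignore clients located at $r$.

On arrival, a client is put into an existing trip or a new one. A new trip is given to a vehicle at once, and its total demand may never exceed that vehicle's capacity. At the end, each trip is routed as a closed walk through $r$. If the trips of vehicle $a$ have total length $L_a$, the \emph{makespan} is $\max_a L_a/\lambda_a$. We write $\opt$ for the offline optimum. Randomized algorithms face an oblivious adversary. In HetCVRP, all capacities equal $Q$ and $q_v\le Q$. In HetTSP, all demands are zero.

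Let $\mst(U)$ be the cost of a minimum spanning tree on $U$, and let $\tree(U)=\mst(U\cup\{r\})$. By doubling and shortcutting, $\mst(U)$ is at most twice the length of any connected graph containing $U$. Also, $\tree$ is subadditive. The \emph{level} of $v$ is the integer $i=i(v)$ with $2^{i-1}<d(r,v)\le 2^i$.

\begin{lemma}[Lower Bound]\label{lem:lb}
Suppose a vehicle of capacity $Q$ serves a set $U$, and possibly other clients, with a route of length $L$. Let $U_i$ be the level-$i$ clients of $U$. Then
\[
\sum_i \tree(U_i)\le 17L \qquad\text{and}\qquad \sum_{v\in U}2^{i(v)}q_v/Q\le L .
\]
\end{lemma}

\begin{proof}
A trip containing $v$ has length more than $2^{i(v)}$. Averaging over the load of each trip gives the second bound.

For the first, join the clients of $U_i$ into a path in the order of service. Let $u,w$ be consecutive on this path, and consider the part of the route between them. If it stays in levels $i-1,i,i+1$, charge $d(u,w)$ to its length. Each edge of the route is charged for at most three levels, for a total of $3L$.

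Otherwise, let $f_i(x)$ be $d(r,x)$ clamped to $[2^{i-2},2^{i+1}]$. The total variation of $f_i$ on this part is at least $2^{i-1}\ge d(u,w)/4$. Every edge $xy$ has $\sum_i|f_i(x)-f_i(y)|\le 3d(x,y)$, so these pairs cost at most $12L$.

Finally, join each path to $r$. This costs at most $2^i$ for each nonempty level, and at most $2L$ in total.
\end{proof}

\section{Algorithm for Uniform Capacities}

Every trip will contain clients of a single level. A trip of level $i$ has \emph{size} $2^i$, and its length will be at most $\alpha2^i$ for a constant $\alpha$.

\subsection{Assignable Trips}\label{sec:assign}

Let $L_1,\dots,L_k$ be the route lengths in an optimal solution.

\begin{definition}
A collection with $t_i$ trips of level $i$ is \emph{$\beta$-assignable} if, for every integer $\ell$,
\[
\sum_{i\ge\ell}t_i2^i\le\beta\sum_{a:\,L_a>2^\ell}L_a .
\]
\end{definition}

This is the suffix condition of \cite{GMNR}, stated for route lengths.

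\begin{lemma}\label{lem:assign}
If the trips are opened online and form a $\beta$-assignable collection, they can be given to vehicles online with makespan at most $8\alpha(\beta+1)\opt$.
\end{lemma}

\begin{proof}
Treat each trip as a job of its size. Offline, take the jobs in decreasing order of size. Give a job of size $2^\ell$ to any vehicle $a$ with $L_a>2^\ell$ whose current load is less than $\beta L_a$. Assignability guarantees that there is one. Vehicle $a$ ends with load at most $(\beta+1)L_a$, so the jobs have a schedule of makespan at most $(\beta+1)\opt$.

The size of a trip is known when it is opened. We can therefore use the deterministic $8$-competitive algorithm for online makespan scheduling on machines with speeds~\cite{AAFPW}. Passing from sizes to lengths loses a factor $\alpha$.
\end{proof}

\subsection{\textsf{Net-Order}}\label{sec:order}

Let $U$ be a sequence of points, and let $D$ be a known upper bound on its diameter. Assume for now that the points are distinct. Put $K=1000$ and $s_j=K^{-j}D$ for each \emph{depth} $j\ge0$.

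\begin{enumerate}
\item An arriving point joins the net $N_j$ if its distance to every earlier point of $N_j$ exceeds $s_j$. Thus $N_0$ contains only the first point.
\item Let $c_j(u)$ be the earliest point of $N_j$ within distance $s_j$ of $u$. It arrives no later than $u$.
\item Define the \emph{ancestors} of $v$ by $a_j(v)=v$ for all sufficiently large $j$, and $a_j(v)=c_j(a_{j+1}(v))$.
\item Order the points lexicographically by the arrival times of $a_0(v),a_1(v),\dots$
\end{enumerate}

The ancestors of $v$ are fixed when $v$ arrives, so the order changes only by insertions. The first point stays first. Also
\begin{equation}\label{eq:anc}
d(v,a_j(v))\le s_j+s_{j+1}+\dots\le1.1s_j .
\end{equation}
The \emph{depth-$j$ cell} of $x\in N_j$ is $\{v:a_j(v)=x\}$. Cells are intervals of the order, and deeper cells refine shallower ones. A repeated point is placed directly after its earlier copies.

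\begin{theorem}\label{thm:order}
There is an absolute constant $C\ge1$ such that every partition of \textsf{Net-Order} into intervals $P_1,\dots,P_t$ satisfies
\[
\sum_{z=1}^t\mst(P_z)\le C\,\bigl(\mst(U)+tD\bigr).
\]
\end{theorem}

The rest of this section proves the theorem. An interval contains at most one location whose first copy lies outside it. So repeated points add at most $tD$, and we assume there are none. We also assume $t\ge2$.

Let $T$ be a minimum spanning tree of $U$. Embed $U$ isometrically in $\ell_\infty^{|U|}$, and draw the edges of $T$ as segments. Their union $\Gamma$ is compact and path-connected. We write $\mu$ for length (one-dimensional Hausdorff measure), so $\mu(\Gamma)\le\mst(U)$. Let $B(x,\rho)$ be the set of points of $\Gamma$ within distance $\rho$ of $x$.

Let $J$ be the finite set of depths $j$ for which $s_j$ lies between the smallest and the largest distance between distinct points of $U$. For $j\in J$ and $x\in\Gamma$, connectedness gives
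\begin{equation}\label{eq:conn}
d(x,\cdot)\text{ takes every value in }[0,s_j/2]\text{ on }\Gamma .
\end{equation}
Put $h=2\cdot10^{13}$, $\delta_j=s_{j+h}$ and $\nu=160K^h$. Extend $N_j$ to a maximal set $S_j\subseteq\Gamma$ whose pairwise distances exceed $\delta_j$. Every point of $\Gamma$ is within $\delta_j$ of $S_j$. Call $x\in N_j$ \emph{crowded} if $|S_j\cap B(x,3s_j)|>\nu$. The next two lemmas are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:crowded}
$\sum_{j\in J}s_j\cdot|\{x\in N_j: x\text{ is crowded}\}|\le 8(h+1)K^h\,\mst(U)$.
\end{lemma}

\begin{lemma}\label{lem:hole}
If $j\in J$ and $x\in N_j$ is not crowded, there is a point $p\in B(x,s_j/3)$ such that $U\cap B(p,K\delta_j)$ meets at most one depth-$j$ cell.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Call the intervals $P_z$ \emph{parts}. An edge of $T$ is \emph{cut} if its ends lie in different parts. For each end $v$ of a cut edge $vw$, and each $j$ with $s_j\ge d(v,w)$, \emph{mark} $a_j(v)$ at depth $j$. Let $X_j\subseteq N_j$ be the points marked at depth $j$.

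\smallskip\noindent\textbf{Connecting the parts.}
For a part $P$, take the edges of $T$ inside $P$. Each resulting component contains an end $v$ of a cut edge $vw$. For every such end, add the path $v,a_j(v),a_{j-1}(v),\dots,a_0(v)$, where $j$ is largest with $s_j\ge d(v,w)$. Keep one copy of each edge. The result is a connected graph containing $P$.

By \eqref{eq:anc}, the first edge of the path has length at most $1100\,d(v,w)$. Every other edge joins some $x\in X_j$ to $c_{j-1}(x)$. It has length at most $Ks_j$, and is used by $P$ only if $P$ meets the cell of $x$. Cells and parts are both intervals, so there are at most $|X_j|+t$ such pairs $(x,P)$ at depth $j$. Hence
\[
\tfrac12\sum_z\mst(P_z)\le2201\,\mst(U)+K\sum_{j\ge0}s_j\bigl(|X_j|+t\bigr).
\]
It remains to show that $\sum_js_j|X_j|=O(\mst(U)+tD)$.

\smallskip\noindent\textbf{Counting the marked points.}
If $s_j$ exceeds the diameter, then $|X_j|\le1$. If $s_j$ is below the smallest distance, then $X_j=\emptyset$. So depths outside $J$ contribute $O(D)$. Lemma~\ref{lem:crowded} pays for the crowded points. For each other marked pair $(x,j)$, fix a point $p$ from Lemma~\ref{lem:hole}. Call the pair \emph{divided} if $U\cap B(p,K\delta_j)$ meets two parts, and \emph{whole} otherwise.

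At most $t-1$ cells of depth $j$ meet two parts. By \eqref{eq:anc}, a divided $x$ is within $1.5s_j$ of the net point of such a cell. Points close to the same net point are within $3s_j$ of each other. They are not crowded, so there are at most $\nu$ of them. Thus the divided pairs contribute at most $\nu t\sum_js_j=O(tD)$.

To a whole pair $(x,j)$ assign the \emph{hole} $B(p,\delta_j)$. By \eqref{eq:conn} it has length at least $\delta_j$. A point of $\Gamma$ lies in at most $\nu$ holes of any one depth, again because their owners are within $3s_j$ of each other.

Suppose the hole of $(x,j)$ meets the hole of a pair $(x',j')$ with $j'\ge j+h$. The pair $(x',j')$ was marked by a cut edge whose ends are both within $2.1s_{j'}\le2.1\delta_j$ of $x'$. Both ends then lie in $B(p,5\delta_j)$. This is impossible, as $(x,j)$ is whole. So every point of $\Gamma$ lies in at most $h\nu$ holes, and
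\[
\sum_{(x,j)\text{ whole}}s_j=K^h\sum_{(x,j)\text{ whole}}\delta_j\le K^hh\nu\,\mst(U).\qedhere
\]
\end{proof}

\subsection{Decomposition Procedure}\label{sec:decomp}

The procedure receives a sequence $U$ of level-$i$ clients with weights $w_v\in[0,1]$, and packs them into trips of weight at most $1$. A client of weight more than $1/4$ gets a trip of its own. The other clients are kept in \textsf{Net-Order} with $D=2^{i+1}$.

The order is partitioned into intervals called \emph{blocks}. Each block has its own trip, which is opened when it is first needed. Put $A=16C$ and
\[
\sigma(P)=\frac{\mst(P)}{AD}+w(P).
\]
An arriving client $v$ is handled as follows.

\smallskip\noindent
\textbf{Step 1.} Insert $v$ into the order and into the block of its predecessor. The first client starts the first block.

\smallskip\noindent
\textbf{Step 2.} While some block $P$ has $\sigma(P)>1$, replace it by two new blocks: its shortest prefix $P'$ with $\sigma(P')\ge1/4$, and the remainder $P''$. The trip of $P$ keeps its clients and receives no more.

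\begin{claim}\label{cl:split}
In Step 2, $P''$ is nonempty and $\sigma(P'')\ge1/4$.
\end{claim}

\begin{proof}
Adding one client raises $\sigma$ by at most $1/4+1/A$. So $\sigma(P')\le1/2+1/A<1$, and $P'\ne P$. One edge joins the spanning trees of $P'$ and $P''$, so $1<\sigma(P')+\sigma(P'')+1/A$. Since $A\ge16$, the claim follows.
\end{proof}

\noindent
\textbf{Step 3.} Put $v$ into the trip of the block that now contains it.

\begin{lemma}\label{lem:split}
The procedure opens a trip only to receive the current client. Every trip has weight at most $1$ and can be routed with length at most $\alpha2^i$, where $\alpha=4A+2$. The total size of the trips is at most
\[
4\,\tree(U)+32\cdot2^i\,w(U).
\]
\end{lemma}

\begin{proof}
When a trip receives its last client, all its clients lie in a block $P$ with $\sigma(P)\le1$. This bounds its weight. Doubling a spanning tree of $P\cup\{r\}$ gives a tour of length at most $2(AD+2^i)$.

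Let $U'$ be the clients of weight at most $1/4$, and let $t$ be the final number of blocks. If $t\ge2$, each final block had $\sigma\ge1/4$ when it was created and has only grown since. So it still has $\sigma\ge1/8$. By Theorem~\ref{thm:order},
\[
\frac t8\le\frac{\mst(U')+tD}{16D}+w(U'),\qquad\text{so}\qquad t\le\frac{\mst(U')}D+16\,w(U').
\]
In all, $2t-1$ blocks were created. The heavy clients use at most $4w(U\setminus U')$ trips. So for nonempty $U$ the total size is at most $2^i+\mst(U')+32\cdot2^iw(U)$. Each of the first two terms is at most $2\,\tree(U)$.
\end{proof}

\paragraph{Summary of the Algorithm.}
Run the procedure separately on each level, with $w_v=q_v/Q$. Pass each new trip to the scheduler of Lemma~\ref{lem:assign}. In the optimal solution, clients of level at least $\ell$ are served by vehicles with $L_a>2^\ell$. Lemmas~\ref{lem:lb} and~\ref{lem:split}, with the subadditivity of $\tree$, show that the trips are $\beta$-assignable for $\beta=4\cdot17+32=100$. This proves Theorem~\ref{thm:speeds}.

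\section{Generalization for Non-Uniform Capacities}\label{sec:caps}

We now prove Theorem~\ref{thm:caps}. All demands are $1$, and the capacities are positive integers. Logarithms are to base two.

\subsection{Upper Bound}

Assume for now that a bound $N\ge\max\{n,4\}$ is known.

\paragraph{Groups.}
Round each speed down to a power of two. Replace each capacity $Q_a$ by the largest power of two that is at most $\min\{Q_a,N\}$. Each change at most doubles the optimum. For each capacity, keep only the $N$ fastest vehicles, since a solution needs no more. Then discard those more than $N$ times slower than the fastest of that capacity. The fastest can take over their trips, which at most doubles the optimum again.

The remaining vehicles form $m\le(1+\log N)^2$ \emph{groups}. Group $g$ has $k_g$ vehicles, all with speed $\lambda_g$ and capacity $Q_g$. The optimum for this fleet is at most $8\,\opt$.

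\paragraph{Prices.}
The algorithm runs in phases. Each phase starts afresh with a guess $M$ of the makespan. Group $g$ is \emph{eligible} for level $i$ if $2^i\le M\lambda_g$. Its \emph{budget} $B_g$ is $M\lambda_gk_g$ rounded up to a power of two. Let $x_g$ be the total size of the trips given to $g$ in this phase, divided by $B_g$. Put $\theta=1/\sqrt{\log N}$ and $\rho=c_1\sqrt{\log N}$, for a large constant $c_1$. Define the \emph{price} of $g$ and the \emph{potential} by
\[
y_g=\frac{2^{\lceil x_g/\rho\rceil}}{B_g},\qquad \Phi=\sum_g2^{x_g/\rho}.
\]
Prices are powers of two and never decrease. Giving a level-$i$ trip to an eligible group $g$ raises $x_g$ by at most $1$. Since $2^z-1\le z$ on $[0,1]$, it raises $\Phi$ by at most $2^iy_g/\rho$. We call $2^iy_g$ the \emph{cost} of the trip.

\paragraph{Serving a client.}
For each level $i$ and integer $e$, we keep a set $A_{i,e}$ of clients, initially empty, and a separate copy of the decomposition procedure. When a client $v$ of level $i$ arrives, define
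\begin{align*}
p_e(v)&=\min\{2^iy_g/Q_g:\ g\text{ eligible for level }i,\ y_g\le2^e\},\\
\Delta_e(v)&=p_{e-1}(v)-p_e(v),\qquad\qquad d_e(v)=d\bigl(v,A_{i,e}\cup\{r\}\bigr).
\end{align*}
Here $\min\emptyset=\infty$, and we consider only those $e$ with $p_e(v)<\infty$. Informally, allowing price $2^e$ saves $\Delta_e(v)$ in carrying cost and adds at most $2^ed_e(v)$ in connection cost.

\begin{enumerate}
\item For each of the at most $m$ values $e$ with $\Delta_e(v)>0$, toss an independent coin that succeeds with probability
\[
\pi_e(v)=\min\Bigl\{1,\ \frac{\Delta_e(v)}{\theta\,2^e\,d_e(v)}\Bigr\}.
\]
This is $1$ if $\Delta_e(v)=\infty$ or $d_e(v)=0$. On success, add $v$ to $A_{i,e}$.
\item Let $e=e(v)$ be the largest successful value. It exists because the smallest value has $\Delta_e(v)=\infty$. Let $g$ attain $p_e(v)$.
\item Pass $v$ to copy $(i,e)$ of the procedure with weight $1/Q_g$. If this opens a trip, give the trip to a vehicle of $g$ with the least total size in this phase.
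\end{enumerate}

The phase ends, and $M$ is doubled, as soon as $\Phi>16m$. It also ends if an arriving client has no eligible group. That client is then passed to the next phase.

\begin{lemma}\label{lem:feas}
Capacities are respected, and a phase adds $O(\rho\log(16m))\cdot M$ to the completion time of each vehicle.
\end{lemma}

\begin{proof}
Since $\Delta_e(v)>0$, the group in Step 2 has $y_g=2^e$. It therefore has the largest capacity among the eligible groups of price at most $2^e$. Prices never decrease, so for fixed $(i,e)$ this capacity never increases. If a trip is given to group $g$, all its clients thus have weight at least $1/Q_g$. By Lemma~\ref{lem:split}, there are at most $Q_g$ of them.

Throughout the phase, $x_g\le\rho\log(16m)+1$. A vehicle of $g$ receives total size at most $x_gB_g/k_g+M\lambda_g\le(2x_g+1)M\lambda_g$. Lengths are at most $\alpha$ times sizes.
\end{proof}

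\begin{lemma}\label{lem:phase}
Given the history before it, a phase with $M\ge8\,\opt$ leads to a doubling of $M$ with probability at most $1/8$.
\end{lemma}

\begin{proof}
Fix a solution for the rounded fleet with makespan at most $M$. Let $g^*(v)$ be the group that serves $v$ in it. This group is eligible for $v$, and the routes of each group $g$ have total length at most $B_g$.

Imagine running the phase on all remaining clients without stopping. Let $\bar y_g$ and $\bar\Phi$ be the final prices and potential, and put
\[
Y=\sum_g\bar y_gB_g\le2\bar\Phi .
\]
Let $2^{e^*(v)}$ be the price of $g^*(v)$ when $v$ arrives, and put $o(v)=2^{i(v)}2^{e^*(v)}/Q_{g^*(v)}$. Both are determined before the coins of $v$ are tossed, and $p_{e^*(v)}(v)\le o(v)$.

Let $R_{i,e}$ be the clients $v$ in the final set $A_{i,e}$ with $e\le e^*(v)$. The fixed solution serves them by groups with $\bar y_g\ge2^e$. So for every outcome of the coins, Lemma~\ref{lem:lb} gives
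\begin{equation}\label{eq:opt}
\sum_vo(v)\le Y,\qquad
\sum_{i,e}2^e\,\tree(R_{i,e})\le17\sum_e2^e\sum_{g:\,\bar y_g\ge2^e}B_g\le34\,Y .
\end{equation}

Let $Z$ be the total cost of our trips. Copy $(i,e)$ receives a subset of $A_{i,e}$, and all its trips are opened at price $2^e$. By Lemma~\ref{lem:split},
\begin{equation}\label{eq:cost}
Z\le8\sum_{i,e}2^e\,\tree(A_{i,e})+32\sum_vp_{e(v)}(v).
\end{equation}

\smallskip\noindent\textbf{Connection cost.}
Span $A_{i,e}\cup\{r\}$ as follows. Take a minimum spanning tree of $R_{i,e}\cup\{r\}$, and join every other member $v$ to its nearest predecessor or to $r$, at distance $d_e(v)$. Given the past, the expected cost of these extra edges for a client $v$ is
\[
\sum_{e>e^*(v)}\pi_e(v)\,2^ed_e(v)\le\frac1\theta\sum_{e>e^*(v)}\Delta_e(v)\le\frac{o(v)}\theta ,
\]
where the sums range over the coins that are tossed. By \eqref{eq:opt}, the first sum in \eqref{eq:cost} has expectation at most $(34+1/\theta)\,\E Y$.

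\smallskip\noindent\textbf{Carrying cost.}
All coins above $e(v)$ failed, so
\[
p_{e(v)}(v)\le o(v)+\sum_{e\le e^*(v):\ \text{coin $e$ failed}}\Delta_e(v).
\]
A coin can fail only if $\pi_e(v)<1$, and then $\Delta_e(v)=\theta\,2^ed_e(v)\,\pi_e(v)$. So the expected loss from its failure is at most $\theta\,2^ed_e(v)$ times its probability of success. Summing over all coins,
\[
\E\sum_vp_{e(v)}(v)\le\E Y+\theta\,\E\sum_{i,e}2^e\sum_{v\in R_{i,e}}d_e(v).
\]
The inner sum is at most the cost of the greedy tree on $R_{i,e}\cup\{r\}$, which starts at $r$ and joins each point to its nearest predecessor. That cost is $O(\log N)\cdot\tree(R_{i,e})$ for every arrival order~\cite{IW}. By \eqref{eq:opt}, the right side is $O(1+\theta\log N)\,\E Y$.

\smallskip
With $\theta=1/\sqrt{\log N}$ we obtain $\E Z\le c_0\sqrt{\log N}\;\E\bar\Phi$, for a constant $c_0$ that does not depend on $c_1$. Take $c_1\ge\max\{1,2c_0\}$. Since $\bar\Phi\le m+Z/\rho$, we have $\E\bar\Phi\le m+\frac12\E\bar\Phi$. As $\bar\Phi$ is bounded, $\E\bar\Phi\le2m$. The potential never decreases, so Markov's inequality finishes the proof.
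\end{proof}

\paragraph{Removing the guesses.}
Start with $M=2d(r,v_1)/\max_a\lambda_a\le\opt$, where $v_1$ is the first client. By Lemma~\ref{lem:phase}, the expected sum of all guesses is $O(\opt)$. By Lemma~\ref{lem:feas}, the expected makespan is $O(\sqrt{\log N}\log\log N)\,\opt$.

If $n$ is unknown, start with $N=4$. Whenever the number of clients exceeds $N$, square $N$ and restart on the clients not yet assigned. The bounds for successive values of $N$ grow geometrically, so the last one dominates. This proves the upper bound in Theorem~\ref{thm:caps}.

\subsection{Lower Bound}

Let $G_0$ be one edge of length $1$. Obtain $G_{j+1}$ from $G_j$ by replacing each edge with two parallel paths, each made of two edges of half the length. So every edge of $G_j$ has two \emph{midpoints}. Fix an integer $b\ge1$. The metric is that of $G_b$, with the depot attached to one end of $G_0$ by an edge of length $1$. Every vertex of $G_b$ is at distance between $1$ and $2$ from the depot.

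There will be $n=b2^b$ clients. The fleet has a \emph{truck} of speed $1$ and capacity $n$, and a \emph{courier} of speed $2^b\sqrt b$ and capacity $1$.

The random input has stages $j=0,\dots,b-1$. Stage $j$ begins with a path of $2^j$ edges across $G_j$, starting from $G_0$ itself. For each edge of the path, a \emph{batch} of $2^{b-j}$ clients arrives at its first midpoint. Each batch is then \emph{abandoned}, independently, with probability $1/\sqrt b$. The next path goes through the second midpoint if the batch is abandoned, and through the first otherwise.

Give a batch of stage $j$ the weight $\omega=2^{-j}$. The weights sum to $b$. The courier needs time between $2\omega/\sqrt b$ and $4\omega/\sqrt b$ to serve an entire batch.

\smallskip\noindent\textbf{Offline.}
The truck follows the final path and returns, in time $4$. It serves every batch that was not abandoned. The courier serves the others, in expected time at most $4$. So $\E\,\opt\le8$.

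\smallskip\noindent\textbf{Online.}
Fix a deterministic algorithm. For an abandoned batch of stage $j$, consider the subgraph of $G_b$ that replaces the two edges of $G_{j+1}$ at its midpoint. Later paths avoid these subgraphs, so they are pairwise edge-disjoint. A closed walk from the depot that visits the midpoint travels at least $\omega$ inside its subgraph.

The algorithm assigns a batch before it can learn whether the batch is abandoned. If it gives any client of the batch to the truck, the batch adds at least $\omega/\sqrt b$ to the truck's expected time. Otherwise it adds at least $2\omega/\sqrt b$ to the courier's time. So the two completion times have expected sum at least $\sqrt b$, and the expected makespan is at least $\sqrt b/2$.

By averaging, every randomized algorithm has ratio at least $\sqrt b/16=\Omega(\sqrt{\log n})$. This completes the proof of Theorem~\ref{thm:caps}.

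\section{Open Problems}

The constant in Theorem~\ref{thm:order} comes from a pigeonhole argument over a very long range of scales, and a moderate constant would be of interest. For non-uniform capacities we leave a gap of $\log\log n$, and we do not determine the deterministic ratio. Finally, our algorithms use a single depot. With several depots the trips are no longer jobs on machines that differ only in speed, so Lemma~\ref{lem:assign} would have to be replaced.

\appendix
\section{Proofs of Lemmas~\ref{lem:crowded} and~\ref{lem:hole}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:crowded}]
Consider only the depths of $J$ in one residue class modulo $h+1$. Then $i>j$ implies $s_i\le\delta_j/K$.

Let $Z_j$ be the points of $S_j$ within $3s_j$ of a crowded point of $N_j$. It includes the crowded points themselves. Let $Y_j$ be a maximal set of crowded points whose pairwise distances exceed $6s_j$. The balls $B(y,3s_j)$ for $y\in Y_j$ are disjoint, so
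\begin{equation}\label{eq:YZ}
160\,s_j|Y_j|\le\delta_j|Z_j| .
\end{equation}
Put $W_j=\bigcup_{y\in Y_j}B(y,10s_j)$. By maximality, $W_j$ contains $B(z,\delta_j)$ for every $z\in Z_j$.

For $z\in Z_j$, let $F_{z,j}=B(z,\delta_j/4)\setminus\bigcup_{i>j}W_i$. These sets are pairwise disjoint. At one depth this holds because $S_j$ is separated. At different depths it holds because $F_{z,j}\subseteq W_j$.

For every other point $p\in B(z,\delta_j/4)$, take the least $i>j$ with $p\in W_i$, and a point $y\in Y_i$ with $p\in B(y,10s_i)$. Say that $(z,j)$ \emph{charges} $(y,i)$, with witness $p$. By \eqref{eq:conn}, the $1$-Lipschitz function $d(z,\cdot)$ maps $B(z,\delta_j/4)$ onto $[0,\delta_j/4]$. Therefore
\begin{equation}\label{eq:charge}
\delta_j/4\le\mu(F_{z,j})+\sum_{(y,i)\text{ charged by }(z,j)}20\,s_i .
\end{equation}

No pair $(y,i)$ is charged twice. Suppose it is charged by $(z,j)$ and $(z',j')$, where $j'\le j$, with witnesses $p$ and $p'$. Then $d(p,p')\le20s_i\le\delta_j/50$, so $d(p',z)<\delta_j/2$. If $j'<j$, then $p'\in W_j$, which contradicts the choice of $i$ for $p'$. If $j'=j$, then $d(z,z')<\delta_j$, so $z=z'$.

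Summing \eqref{eq:charge} and using \eqref{eq:YZ} gives
\[
\frac14\sum_j\delta_j|Z_j|\le\mu(\Gamma)+\frac18\sum_j\delta_j|Z_j| .
\]
So $\sum_js_j|Z_j|\le8K^h\mst(U)$. Adding the $h+1$ residue classes proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hole}]
Scale so that $s_j=1$, and write $\delta=K^{-h}$. The set $S=S_j\cap B(x,3)$ has at most $160/\delta$ points.

Say that $u\in N_i$ \emph{hits} a point $p$ at depth $i$ if $|d(p,u)-s_i|\le0.003s_i$. Suppose that $j\le i\le j+h-2$ and that nothing hits $p$ at depth $i$. For every $v\in U\cap B(p,s_{i+1})$, the ancestor $a_{i+1}(v)$ is within $0.003s_i$ of $p$. So the same points of $N_i$ lie within $s_i$ of $a_{i+1}(v)$ as of $p$. Hence all these $v$ have the same ancestor at depth $i$, and so also at depth $j$. Since $s_{i+1}\ge K\delta$, it suffices to find such a point $p$ in $B(x,1/3)$.

\smallskip\noindent\textbf{A nearly straight chain.}
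A \emph{$\kappa$-chain} is a sequence in $S$ that starts at $x$, moves by hops of length at most $\kappa$, and stops at its first point at distance at least $1/4$ from $x$. Let $\ell(\kappa)$ be the least length of a $\kappa$-chain.

Follow a path in $\Gamma$ from $x$ out to distance $1/2$, sample it at steps of at most $\delta$, and move the samples to their nearest points of $S_j$. After removing repetitions and truncating, we have a $3\delta$-chain. So $1/4\le\ell(\kappa)\le3\delta|S|\le480$ for all $\kappa\ge3\delta$.

Put $g=4\cdot10^6$ and $\eta=10^{-4}$. The function $\ell$ is monotone, and $1+(g+1)\cdot480/\eta<h$. So there is an integer $a\ge1$ with $a+g+1<h$ such that
\[
\ell(\kappa')-\ell(\kappa)\le\eta,\qquad\text{where }\kappa=K^{-a},\quad\kappa'=K^{-(a+g+1)} .
\]
Let $\gamma$ be a shortest $\kappa'$-chain, and let $\ell\ge1/4$ be its length. Its vertices lie in $B(x,1/3)$. For a vertex $p$, let $t(p)$ be the length of $\gamma$ up to $p$. The \emph{weight} of $p$ is the length of the hop after it, or zero for the last vertex. The weights sum to $\ell$.

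Two vertices $p,q$ form a \emph{shortcut} if $d(p,q)\le\kappa$ and $|t(p)-t(q)|>1.01\,d(p,q)$. A vertex is \emph{straight} if it belongs to no shortcut. Each shortcut spans an interval of $t$-values. This interval is longer than $\kappa'$, since otherwise $\gamma$ could be shortened.

Taking all the shortcuts of a family with disjoint intervals produces a $\kappa$-chain. It saves at least $1/101$ of the total length of those intervals, so that total is at most $101\eta$. The union of finitely many intervals is covered by two subfamilies, each of them disjoint. So the union of all shortcut intervals has length at most $202\eta$. Extending each of its components by $\kappa'$ at most doubles this. Hence the vertices that are not straight have total weight at most $404\eta\le\ell/4$.

\smallskip\noindent\textbf{If every vertex is hit, many net points lie off the chain.}
Fix a depth $i\in\{j+a+1,\dots,j+a+g\}$ and write $s=s_i$. Then $1000\kappa'\le s\le\kappa/1000$. Suppose every vertex of $\gamma$ is hit at depth $i$. Call $u\in N_i$ \emph{near} if some vertex $q(u)$ of $\gamma$ is within $0.01s$ of it, and \emph{far} otherwise.

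The vertices $q(u)$ are more than $0.98s$ apart, so there are at most $2\ell/s$ near points. If a near point $u$ hits a straight vertex $p$, then $0.987s\le d(p,q(u))\le1.013s$, and so
\[
0.987s\le|t(p)-t(q(u))|\le1.024s .
\]
These vertices have total weight at most $2(0.037s+\kappa')\le0.076s$. So the straight vertices hit by near points have total weight at most $\ell/4$.

The straight vertices hit by one far point are within $2.006s$ of each other. Their $t$-values differ by at most $2.03s$, so their total weight is at most $3s$. Far points must account for weight at least $\ell/2\ge1/8$. Thus at least $1/(24s)$ far points hit vertices of $\gamma$.

\smallskip\noindent\textbf{Counting.}
Let $u$ be one of these far points. By \eqref{eq:conn}, $\Gamma$ has points at distances $0,3\delta,6\delta,\dots$ from $u$, up to $0.004s$. Their nearest points of $S_j$ are distinct. So $B(u,0.005s)$ contains at least $s/(1000\delta)$ points of $S$. These balls are disjoint for different $u\in N_i$.

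We have found at least $1/(24000\delta)$ points of $S$ whose distance to the vertex set of $\gamma$ lies in $(0.005s,\,1.008s]$. These ranges are disjoint for different depths. If every vertex were hit at each of the $g$ depths, we would get $|S|\ge g/(24000\delta)>160/\delta$, a contradiction. So at one of these depths some vertex $p$ is not hit, as required.
\end{proof}

\end{document}
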